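# Bounds on the mass and width of the $D^*D^*$ and $D_s^*D^*$ partners of the $T_{cc}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the mass of the $T_{cc}$ implies for its $J^P=1^+$ partners when the vector–vector and vector–pseudoscalar channels are coupled to all orders. For any finite-range potential with heavy quark spin symmetry, tensor forces included, we derive an upper bound on the binding $B^*$ of the $D^*D^*$ state. For the most general zero-range interaction with this symmetry we prove $\Gamma\le B-B^{*2}/B$, where $B=0.93$ MeV is fixed by the $T_{cc}$, and show that the pole lies almost on this parabola. To lowest order in pion exchange beyond 1 fm, we find a minimal width that no short-range $S$-wave interaction can remove. It is 0.4 MeV for a molecule bound by 0.5 MeV. In the zero-range theory, $D_s^*D^*$ can bind only if its vector–pseudoscalar decay channel does.

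## I. INTRODUCTION

The $T_{cc}$ lies $360\pm40$ keV below the $D^{*+}D^0$ threshold [1] and is well described as an isoscalar $D^*D$ molecule. Heavy quark spin symmetry (HQSS) gives the $D^*D^*$ system with $I(J^P)=0(1^+)$ the same diagonal interaction, so a partner is expected near 4017 MeV.

Dai, Molina and Oset [2] predicted this partner with a binding of 1.6–3.2 MeV and a width of 1.5–2.3 MeV. They also found a cusp, 70–100 keV wide, at the $D_s^*D^*$ threshold. They included the decay by adding the imaginary part of a box diagram to a single-channel potential. In this treatment the decay products do not rescatter, and the $D^*D^*$ channel does not act back on the $T_{cc}$ used to fix the cutoff.

Other results differ widely. With the channel coupling neglected, the binding is 0.5–1.5 MeV [3,4], and the three-body hadronic decays give a width of 41 keV [5]. The two-body decay is expected to dominate [2,6]. Lattice QCD at $m_\pi\approx391$ MeV finds a clear channel coupling and a resonance below the $D^*D^*$ threshold [7]. A coupled-channel boson-exchange fit to the $T_{cc}$ finds that higher states predicted without the coupling can move far away or disappear [8]. The predictions at physical masses thus either drop the coupling or depend on a particular potential.

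Here we keep the coupling and derive results for whole classes of potentials. The closest earlier work is that of Zhang and Guo [9], who classified the pole trajectories of the zero-range two-channel theory [10] with equal diagonal couplings. They note that the coupling is repulsive in the upper channel. We start from the same pole equation in Sec. II B 2 and solve it with the lower pole held fixed. The importance of pion-induced $D$-wave decay is known from the spin-2 partner of the $X(3872)$ [11]. To our knowledge, the bounds in Eqs. (7), (14), (15), (21) and (22) are new.

## II. FORMALISM

### A. Direct interaction

Let $S_H$ and $S_L$ be the total spins of the charm quarks and of the light degrees of freedom. For $I=0$ and even orbital momentum $\ell$, Bose symmetry allows only $|a\rangle=|S_H=1,S_L=0\rangle$ and $|b\rangle=|S_H=0,S_L=1\rangle$. With the recoupling familiar from the $Z_b$ states [12] and suitable phases,

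$$|1\rangle\equiv|D^*D\rangle=\frac{|a\rangle+|b\rangle}{\sqrt2},\qquad |2\rangle\equiv|D^*D^*\rangle=\frac{|a\rangle-|b\rangle}{\sqrt2}. \tag{1}$$

For $J^P=1^+$ each channel has $\ell=0,2$. The Hamiltonian for the four radial functions $\phi_{i\ell}(r)$ is

$$H=\frac1{2\mu}\Big(-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}\Big)+\Delta\,\Pi_2+V, \tag{2}$$

where $\Pi_i$ projects on channel $i$ and $\Delta=m_{D^*}-m_D=141.3$ MeV. The potential $V$ is Hermitian, independent of energy, and conserves $S_H$. The $D^*$ is treated as stable. We use the mean reduced mass $\mu=986$ MeV, for which $P=\sqrt{2\mu\Delta}=528$ MeV is the physical decay momentum.

The operator $\mathcal S=|a\rangle\langle a|-|b\rangle\langle b|$ commutes with $V$ and interchanges the two channels. Therefore

$$\mathcal S H\mathcal S=H+\Delta(\Pi_1-\Pi_2). \tag{3}$$

We take the $T_{cc}$ to be the ground state, so that $H\ge-B$. We define $\gamma=\sqrt{2\mu B}$ and $P_0=\sqrt{P^2+\gamma^2}$.

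The partner is a solution with outgoing $D^*D$ waves at $E=\Delta-B^*-i\Gamma/2$. Its $D^*D^*$ component behaves as $e^{-\kappa_2r}$, with

$$\kappa_2=p+iy,\qquad B^*=\frac{p^2-y^2}{2\mu},\qquad \Gamma=\frac{2py}{\mu}. \tag{4}$$

We call the pole quasibound if $p>0$.

### B. Vector–pseudoscalar decay channels

#### 1. $D^*D^*\to D^*D$ with an arbitrary potential

Let $V$ act only at $r\le R$. It may be nonlocal and may contain tensor forces of any strength.

Let $\Omega$ consist of all $r$ in channel 2 and of $r\le R$ in channel 1. We normalize a quasibound solution $\phi$ to one on $\Omega$. Its $D^*D$ weight inside the interaction region is

$$Z=\sum_\ell\int_0^R|\phi_{1\ell}|^2dr .$$

As in $R$-matrix theory [13], we multiply $H\phi=E\phi$ by $\phi^\dagger$ and integrate by parts. The quadratic form of $H$ on $\Omega$, with kinetic term $|\phi'|^2/2\mu$, is then

$$h_\Omega=E+\frac1{2\mu}\sum_\ell L_\ell\,|\phi_{1\ell}(R)|^2, \tag{5}$$

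where $L_\ell$ is the logarithmic derivative of the free outgoing wave at $R$. Since $h_\Omega$ is real, $\Gamma=\Gamma_0+\Gamma_2$ with $\Gamma_\ell={\rm Im}L_\ell\,|\phi_{1\ell}(R)|^2/\mu$.

We now build a normalizable function $\tilde\phi$ that equals $\phi$ on $\Omega$. For $r>R$ we continue each $\phi_{1\ell}$ with the free solution that decays as $e^{-P_0r}$, matching its value at $R$. Let $-N_\ell$ be the logarithmic derivative of that solution at $R$.

We apply $H+B\ge0$ to the trial state $\mathcal S\tilde\phi$ and use Eq. (3). The region $\Omega$ contributes $h_\Omega+\Delta(2Z-1)+B$. Outside $\Omega$ the operator is the kinetic energy plus $\Delta+B$. It annihilates the continued function, so only a surface term remains. Hence

$$0\le \Delta-B^*+\Delta(2Z-1)+B+\frac1{2\mu}\sum_\ell({\rm Re}L_\ell+N_\ell)|\phi_{1\ell}(R)|^2, \tag{6}$$

that is,

$$\boxed{B^*\le B+2\Delta Z+\tfrac12\,(c_0\Gamma_0+c_2\Gamma_2)},\qquad c_\ell=\frac{{\rm Re}L_\ell+N_\ell}{{\rm Im}L_\ell}. \tag{7}$$

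The coefficients are kinematical. With $k=\sqrt{2\mu E}$ one has $c_0=(P_0-{\rm Im}\,k)/{\rm Re}\,k$. For $B,|B^*|,\Gamma\ll\Delta$ and $x=PR$, they reduce to $c_0=1$ and

$$c_2=\frac{9+3x^2+x^4}{x^5}\Big(x+\frac{3x+6}{x^2+3x+3}\Big)-\frac{18+3x^2}{x^5}. \tag{8}$$

This equals 1.77 at $R=1$ fm and tends to 1 at large $R$.

The term $2\Delta Z$ is needed. Suppose the channels mix weakly, with matrix element $W$, through a mode of energy $\epsilon\gg\Delta$. Second-order perturbation theory then gives $B^*-B\simeq W^2[(\epsilon-\Delta)^{-1}-(\epsilon+\Delta)^{-1}]\simeq2\Delta Z$.

#### 2. $D^*D^*\to D^*D$ with a contact interaction

The most general zero-range $S$-wave interaction with HQSS has one constant for $|a\rangle$ and one for $|b\rangle$. It is equivalent to the conditions $\phi_1'=-u\phi_1-w\phi_2$ and $\phi_2'=-w\phi_1-u\phi_2$ at $r=0$, with $u,w$ real. For $\phi_i\propto e^{-\kappa_ir}$, the poles satisfy

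$$\det\begin{pmatrix}\kappa_1-u&-w\\-w&\kappa_2-u\end{pmatrix}=0,\qquad \kappa_2^2-\kappa_1^2=P^2. \tag{9}$$

The matrix is positive for $E\to-\infty$ and first becomes singular at the ground state. The $T_{cc}$ therefore imposes

$$u\le\gamma,\qquad w^2=F(\gamma),\qquad F(z)\equiv(z-u)\big(\sqrt{P^2+z^2}-u\big). \tag{10}$$

One free parameter remains. The value $u=\gamma$ gives uncoupled channels, with $B^*=B$ and $\Gamma=0$.

Take $w\ne0$ and a pole with ${\rm Im}\,\kappa_1=-q<0$. Equation (9) can be written as

$$\kappa_2-u=\eta\,(\bar\kappa_1-u),\qquad \eta=\frac{w^2}{|\kappa_1-u|^2}>0 .$$

Its imaginary part gives $y=\eta q$. The imaginary part of $\kappa_2^2-\kappa_1^2=P^2$ then gives ${\rm Re}\,\kappa_1=-\eta p$. With $s\equiv u+\eta p$, the two real parts and the definition of $\eta$ become

$$(1-\eta^2)(p^2+q^2)=P^2,\qquad u-p=\eta s,\qquad w^2=\eta(s^2+q^2). \tag{11}$$

The first relation forces $\eta<1$, and the second gives

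$$p=u\,\frac{1-\eta}{1+\eta^2}. \tag{12}$$

A quasibound pole thus requires $u>0$, and then $p\le u$. Conversely, for $0<u<\gamma$ these equations define $p$ and $q$ for every $\eta\in(0,1)$. Along this family $w^2$ runs from 0 to $\infty$, so the pole exists.

We next show that $z\equiv p+y$ cannot exceed $\gamma$. This is immediate if $z\le u$. Otherwise $z-u=\eta(q-s)>0$, and Eq. (11) gives

$$P^2+z^2=(q+\eta p)^2+2(1-\eta^2)p^2. \tag{13}$$

It follows that $\sqrt{P^2+z^2}-u\le q+\eta p+\sqrt2\,p-u\le q+s$. Therefore

$$F(z)\le\eta(q^2-s^2)\le w^2=F(\gamma).$$

Since $F$ increases above $u$, we conclude that $z\le\gamma$.

Equation (4) implies $\Gamma=E_z-B^{*2}/E_z$ with $E_z=z^2/2\mu$. This expression increases with $E_z$, and $E_z\le B$. Hence, to all orders in the channel coupling,

$$\boxed{\Gamma\le B-\frac{B^{*2}}{B}}. \tag{14}$$

The bound is nearly an equality. Equation (13) gives $P_0\ge q$, and then Eqs. (10) and (11) give

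$$0\le\gamma-z\le\eta\Big(s+\frac{s^2+qu}{q-u}\Big).$$

Here $q^2\ge P^2-\gamma^2$, $\eta\le\gamma/q$ and $s\le2\gamma$, so the right side is $O(\gamma^2/P)$. The pole follows the parabola up to corrections of order $B\gamma/P$.

The condition $u>0$ has a simple meaning. In the $T_{cc}$, the ratio of the $D^*D^*$ and $D^*D$ probabilities is $\gamma(\gamma-u)/[P_0(P_0-u)]$, which decreases with $u$. A quasibound partner therefore exists if and only if

$$\frac{{\rm Prob}(D^*D^*)}{{\rm Prob}(D^*D)}<\frac{\gamma^2}{P_0^2}=\frac{B}{\Delta+B}. \tag{15}$$

Since $P$ is comparable to the cutoffs in common use, we also consider a sharp cutoff $q_{\max}$. It replaces each $\kappa_i$ in the matrix of Eq. (9) by $K(\kappa_i)$, where $K(\kappa)=(2\kappa/\pi)\arctan(q_{\max}/\kappa)$.

After $w^2$ is eliminated with the $T_{cc}$ condition, the pole equation is linear in $u$. It shows that $u$ is small when $\kappa_2$ and $\gamma$ are. To leading order in these small momenta,

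$$\kappa_2=\gamma+\delta+(\gamma-u)\Big[\frac{K(P)}{K(-iP)}-1\Big]. \tag{16}$$

We have allowed for a small shift $u\to u+\delta$ in the $D^*D^*$ entry, and HQSS corresponds to $\delta=0$.

For $q_{\max}<P$, the ratio in Eq. (16) is $\arctan(q_{\max}/P)/{\rm artanh}(q_{\max}/P)<1$, so $y=0$ and $p\le\gamma+\delta$.

For $q_{\max}>P$, put $\varepsilon=P/q_{\max}$, $\alpha=\frac2\pi\arctan\varepsilon$ and $\beta=\frac2\pi{\rm artanh}\,\varepsilon$. The ratio is then $(1-\alpha)/(\beta-i)$, and for real $\delta$

$$p+y=\gamma+\delta-(\gamma-u)\,\frac{\beta(\beta+\alpha)-(\beta-\alpha)}{1+\beta^2}. \tag{17}$$

The numerator is positive, because $\beta+\alpha\ge4\varepsilon/\pi>\varepsilon$ and

$$\beta-\alpha=\frac2\pi\sum_{n\ge0}\frac{2\varepsilon^{4n+3}}{4n+3}\le\frac2\pi\sum_{n\ge0}\Big(\frac{\varepsilon^{4n+2}}{4n+1}+\frac{\varepsilon^{4n+4}}{4n+3}\Big)=\varepsilon\beta .$$

To this order, Eq. (14) therefore holds for any sharp cutoff. It also survives a small breaking of HQSS, provided $B$ is read as the single-channel $D^*D^*$ binding, $(\gamma+\delta)^2/2\mu$.

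#### 3. $D^*D^*\to D^*D$ in $D$ wave

Pion exchange opens a decay that the contact theory lacks. We take one-pion exchange for $r>R$. For $r<R$ we allow any interaction that acts only in $S$ waves. It may violate HQSS or contain a compact tetraquark. We work to all orders in the inner interaction and to lowest order in the outer one, with $|B^*|,\Gamma\ll\Delta$.

The isoscalar tensor potential is $-v_T(r)S_{12}$, where $S_{12}$ is built from the light spins and

$$v_T(r)=\frac{3g^2}{16\pi f^2}\,\frac{\tau(m_\pi r)}{r^3},\qquad \tau(x)=\Big(1+x+\frac{x^2}3\Big)e^{-x}. \tag{18}$$

We use $g=0.57$ and $f=92.1$ MeV [4], and $m_\pi=138$ MeV.

The operator $S_{12}$ annihilates $|a\rangle$, and its $S$–$D$ element in $|b\rangle$ is $\sqrt8$. By Eq. (1), the source of the $D^*D$ $D$ wave is $\sqrt2\,v_T(\phi_{20}-\phi_{10})$.

Outside $R$, the $S$ waves are $\phi_{20}=Ce^{-\kappa_2(r-R)}$ and $\phi_{10}=A_Se^{iP(r-R)}$. The free Green function gives the outgoing $D$-wave amplitude, up to a phase, as

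$$A_D=C\,J(\kappa_2)-A_S\,J(-iP), \tag{19}$$

$$J(\kappa)=\sqrt2\,\lambda\int_{PR}^\infty dx\,\frac{j_2(x)}{x^2}\,\tau\Big(\frac{m_\pi x}{P}\Big)e^{-\kappa(x/P-R)},\qquad \lambda=\frac{3g^2\mu P}{8\pi f^2}=2.38. \tag{20}$$

The inner interaction determines $A_S/C$, but it cannot make both amplitudes small. Indeed, Eq. (19) and the Cauchy–Schwarz inequality give

$$|C\,J(\kappa_2)|^2\le\big(|A_S|^2+|A_D|^2\big)\big(1+|J(-iP)|^2\big).$$

For a normalized state, the outgoing flux is $\Gamma=(P/\mu)(|A_S|^2+|A_D|^2)$. The probability of finding two $D^*$ mesons farther apart than $R$ is $X=|C|^2/2p$. The term $|J(-iP)|^2$ is of higher order, and we obtain

$$\boxed{\Gamma\ge\frac{2pP}{\mu}\,X\,|J(\kappa_2)|^2},\qquad\text{equivalently}\qquad y\ge y_D\equiv XP|J|^2. \tag{21}$$

Near saturation $y$ is itself of order $J^2$, so we may set $\kappa_2=p=\sqrt{2\mu B^*}$ on the right.

We have not computed the next order. Its scale is indicated by the $D$-wave Born phase shift of the tensor potential, which is at most $\lambda\int_0^\infty j_2^2\,dx/x=\lambda/12\simeq0.2$.

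A tensor force inside $R$ would add a term to Eq. (19). Since $j_2(Pr)>0$ below 2.1 fm, that term increases the amplitude if neither the force nor $\phi_{20}-\phi_{10}$ changes sign. An inner contribution of the opposite sign could weaken the bound.

#### 4. $D_s^*D^*\to D_s^*D+D_sD^*$

We return to the zero-range theory and neglect the splitting of about 2 MeV between the two lower thresholds. One combination of the lower channels has $S_H=S_L=1$ and decouples. The other couples to $D_s^*D^*$ as in Eq. (9), with its own $u$ and $w$. No SU(3) relation is needed.

The inverse scattering lengths at the lower and upper thresholds, taken positive for a shallow bound state, are

$$\gamma_s=u+\frac{w^2}{P-u},\qquad \gamma_s^*=u-\frac{w^2}{u+iP}.$$

Suppose there is no bound state below the lower threshold. The matrix in Eq. (9) is then nonnegative at that threshold, so $u\le\gamma_s\le0$. By Eq. (12), there is no quasibound $D_s^*D^*$ state for any $w$.

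The cusp is also limited. Eliminating $w^2$ gives

$$\gamma_s^*=\frac{|u|(P-|\gamma_s|)-|\gamma_s|P+i|u|P}{|u|-iP},$$

and hence, for $|\gamma_s|\le P$,

$$\boxed{|\gamma_s^*|^2-\gamma_s^2=\frac{2P|u|\,(P-|\gamma_s|)(|u|-|\gamma_s|)}{u^2+P^2}\ge0}. \tag{22}$$

The $D_s^*D^*$ scattering length thus cannot exceed the lower one in modulus. If $|\gamma_s|>P$, then $|\gamma_s^*|^2\ge u^2P^2/(u^2+P^2)>P^2/2$ and there is no narrow structure.

## III. RESULTS

The $T_{cc}$ lies 0.36 and 1.77 MeV below its two charge thresholds. Restricting the Hamiltonian to $I=0$ can only raise its ground state, so $B\le1.07$ MeV for any potential. In the contact theory with no isovector interaction, as in Ref. [4], $\gamma$ is the mean of the two binding momenta. This gives $\gamma=43$ MeV and $B=0.93(5)$ MeV.

For an arbitrary potential with $R=1$ fm and a pole near threshold, Eq. (7) reads

$$B^*\le1.07\ {\rm MeV}+(283\ {\rm MeV})\,Z+0.5\,\Gamma_0+0.89\,\Gamma_2. \tag{23}$$

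A narrow partner can therefore be much more bound than the $T_{cc}$ only if it has a short-distance $D^*D$ component. As an example, the lattice calculation of Ref. [7] has no bound $T_{cc}$, so $B=0$, and it has $\Delta\simeq124$ MeV. Its central values are $B^*\simeq49$ MeV and $\Gamma\simeq11$ MeV, both with large errors. For $S$-wave decay $c_0=1.32$, and these values require $Z>0.16$ in any potential with HQSS.

For contact interactions, Eq. (14) gives

$$M\ge4016.2\ {\rm MeV},\qquad \Gamma\le0.93\ {\rm MeV}, \tag{24}$$

whatever the channel coupling. The single-channel contact predictions of Refs. [3,4] correspond to the end point of the parabola, so they are upper limits on the binding.

Equation (14) also implies $B^*\le B-\Gamma/2$. An $S$-wave width thus costs at least half its value in binding, an effect that is missed when only the imaginary part of the box is kept. By Eq. (15), a $D^*D^*$ admixture of only 0.65% in the $T_{cc}$ removes the quasibound pole in the zero-range theory. This offers a simple explanation for the kind of sensitivity found in Ref. [8].

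Table I gives the minimal width from pion exchange.

**TABLE I.** The integral $J$ of Eq. (20), evaluated by hand with Simpson's rule, and the lower bound on $\Gamma/X$ from Eq. (21).

| $B^*$ (MeV) | $J$ ($R=1$ fm) | $\Gamma_{\min}/X$ (MeV) | $J$ ($R=0.75$ fm) | $\Gamma_{\min}/X$ (MeV) |
|---|---|---|---|---|
| 0.5 | 0.130 | 0.57 | 0.217 | 1.6 |
| 1 | 0.128 | 0.78 | 0.212 | 2.1 |
| 3 | 0.123 | 1.2 | 0.201 | 3.3 |

Consider a molecule whose probability inside $R$ does not exceed that of its exponential tail continued to the origin. Then $X\ge e^{-2pR}$. For $B^*=0.5$ MeV and $R=1$ fm this gives $X\gtrsim0.73$ and $\Gamma\gtrsim0.4$ MeV, ten times the three-body width of Ref. [5]. Reducing the two-body width to 41 keV would require $X\lesssim0.07$ or a cancellation by a short-range tensor force.

The two decay mechanisms can be combined by setting $\delta=iy_D$ in the zero-range form of Eq. (16), with $X=e^{-2pR}$. This step is an estimate and not a bound, since it omits the inner tensor force and, as in Ref. [2], the real part of the $D$-wave loop. It gives $p+y=\gamma+y_D$ with $y\ge y_D$. A pole below threshold then has $B^*\lesssim0.9$ MeV. Its width is 0.5–1.3 MeV for $R=1$ fm and 1.5–2.0 MeV for $R=0.75$ fm.

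Near the $D_s^*D^*$ threshold, $|T|^2\propto|\kappa_2-\gamma_s^*|^{-2}$. By the triangle inequality, it cannot fall to half its threshold value until $|\kappa_2|\ge(\sqrt2-1)|\gamma_s^*|$. The full width of the cusp is therefore at least $0.17|\gamma_s^*|^2/\mu$, with $\mu\simeq1.03$ GeV.

A cusp as narrow as the 70–100 keV of Ref. [2] requires $|\gamma_s^*|<25$ MeV. By Eq. (22), the lower channel must then have either a bound state or a scattering length of at least about 8 fm in modulus. Lattice QCD at $m_\pi\approx280$ MeV finds no pole near the lower thresholds [14]. If this persists at the physical pion mass, the zero-range theory allows neither a shallow $D_s^*D^*$ molecule nor such a narrow cusp.

## IV. CONCLUSIONS

We have obtained bounds on the partners of the $T_{cc}$ that keep the channel coupling and do not require a choice of potential within each class considered.

- Equation (7) limits the $D^*D^*$ binding for every finite-range potential with HQSS.
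- Equations (14), (15) and (22) are exact in the zero-range theory. They tie the width to the mass, give the condition for the state to exist, and limit the strange cusp. Equation (14) also holds with a sharp cutoff, to leading order in the binding momenta.
- Equation (21) gives a minimal width for any short-range $S$-wave dynamics, to lowest order in the pion tail.

These results do not select a single mass, because the $T_{cc}$ fixes only one of the two contact couplings. The limits in Eq. (24) apply to contact interactions, while Eq. (7) is the statement that survives with tensor forces. We have not included pion retardation or the $D^*$ width, and HQSS breaking beyond $\Delta$ enters only through Eq. (16).

If a $1^+$ peak is found in $D^*D$ near 4017 MeV, its mass and width will bound its $D^*D$ content from below through Eq. (7), and its long-range $D^*D^*$ content from above through Eq. (21).
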